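# Burch rings of arbitrary depth and summands of syzygies

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, $(R,\mathfrak m,k)$ is a **non-regular** commutative noetherian local ring of depth $t$. Modules are finitely generated, $F$ is the minimal free resolution of $k$, and $X\mid Y$ means that $X$ is a direct summand of $Y$.

An ideal $J$ of a regular local ring $(S,\mathfrak n)$ is *Burch* if $\mathfrak n(J:\mathfrak n)\ne\mathfrak nJ$. The ring $R$ is *Burch* if $\widehat R/(\mathbf x)\cong S/J$ for some such $J$ and some maximal regular sequence $\mathbf x$.

### Previous results

**The main theorem of the source.** Dao, Kobayashi and Takahashi [DKT, Theorem 4.1] prove that $R$ is Burch of depth zero if and only if $k\mid\Omega^2k$. In positive depth they prove only that Burch implies $\Omega^tk\mid\Omega^{t+2}k$. They ask whether a non-Burch ring can have this property [DKT, Question 5.10]. I know of no earlier answer.

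**Its homological consequences.** Takahashi's *dominant index* $\operatorname{dx}R$ is the least $r$ such that every nonzero object of the singularity category $D_{\rm sg}(R)$ builds $k$ using finite sums, shifts, summands and at most $r$ extensions. Its finiteness strengthens the property behind the Tor-vanishing and classification theorems of [DKT].

- Takahashi [T2] proves finiteness when $\Omega^tk$ or $\Omega^{t+1}k$ is a summand of a sum of copies of $\Omega^{t+2}k$.
- Kobayashi and Takahashi [KT] treat complete Cohen–Macaulay rings with infinite residue field. Their bounds include $t+1$ for Burch rings, $t$ for quasi-fibre products, and $6t+5$ for non-complete-intersections of codimension two.
- Cuong and Kobayashi [CK] study rings in which one syzygy of $k$ is a summand of another. They prove monotonicity results for Betti numbers and, in the Cohen–Macaulay case, Tachikawa's conjecture.

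**Syzygies of arbitrary modules.** Suppose $t=0$ and the Burch index (see Section 6) is at least two. Dao and Eisenbud [DE] prove $k\mid\Omega^nM$ for all nonfree $M$ and $n\ge7$. DeBellevue and Miller [DM] obtain the sharp range $n\ge5$, and exponentially many summands for Golod modules.

This account is from memory, and the novelty claims are relative to it.

### New results

The *symbol* of a map $f:\Omega^tk\to\Omega^{t+2}k\subseteq F_{t+1}$ is its class in
$$\operatorname{Ext}^t_R(k,F_{t+1})=\operatorname{Ext}^t_R(k,R)\otimes_k\operatorname{Tor}^R_{t+1}(k,k).$$

**Theorem A.** *Write $\widehat R=S/I$ with $(S,\mathfrak n)$ any regular local ring. The following are equivalent.*

1. *$R$ is Burch.*
2. *There is a split embedding $\Omega^tk\to\Omega^{t+2}k$ whose symbol has the form $\sigma\otimes v_0v_1\cdots v_t$, with all $v_i\in\operatorname{Tor}_1^R(k,k)$.*
3. *The map $\operatorname{Ext}^t_S(k,S/\mathfrak nI)\to\operatorname{Ext}^t_S(k,S/I)$ is not surjective.*
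4. *The Yoneda product $\operatorname{Ext}^1_S(\widehat R,k)\otimes\operatorname{Ext}^t_S(k,\widehat R)\to\operatorname{Ext}_S^{t+1}(k,k)$ is nonzero.*

For $t=0$ the tensors $\sigma\otimes v_0$ span $\operatorname{Soc}\Omega^2k$, so (2) just says $k\mid\Omega^2k$. Thus Theorem A extends the main theorem of [DKT] to every depth. The restriction on the symbol is necessary in every positive depth, which answers their question.

**Theorem B.** *For every field $k$ and every $t\ge1$ there is a complete Cohen–Macaulay local $k$-algebra of dimension $t$ which satisfies $\Omega^tk\mid\Omega^{t+2}k$ and is not Burch.*

The homological consequences of the splitting hold far more generally. Call $f:\Omega^ak\to\Omega^bk$, with $a\ge0$ and $b\ge1$, *exotic* if $f\otimes k$ is not induced by a chain map $F\to F[a-b]$. For $a<b$ this means $f\otimes k\ne0$. For $a=b$ it means that $f\otimes k$ is not a scalar.

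**Theorem C.** *The following are equivalent.*

1. *$R$ has an exotic map.*
2. *$R$ has an exotic map with $a<b$.*
3. *There are a bounded complex $C$ of finite free modules and an integer $n_0$ such that $k\mid\Omega^nM\otimes C$ in the derived category, for all $M$ of infinite projective dimension and all $n\ge n_0$.*

*Given an exotic map $\Omega^ak\to\Omega^bk$, put $w=a+b$. If $a<b$ and $\Omega^ak\mid(\Omega^bk)^{\oplus r}$ for some $r$, one may instead put $w=b$. Then:*

- *$\operatorname{dx}R\le w-1$.*
- *If $\operatorname{Tor}_j^R(M,L)=0$ for $w$ consecutive integers $j\ge a+3$, then $M$ or $L$ has finite projective dimension.*

In particular, **if any syzygy $\Omega^nk$ is decomposable, then $\operatorname{dx}R\le2n-1$**, since a nontrivial idempotent is exotic. Section 5 gives further consequences and a ring satisfying neither of Takahashi's conditions.

**Theorem D.** *If $R$ has depth zero and Burch index at least two, then*
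$$k^{\oplus\beta_{n-4}(M)}\mid\Omega^nM\qquad\text{for every module }M\text{ and every }n\ge5.$$

No Golod hypothesis is needed. For artinian $R$ we have $\beta_n(M)\le\ell(R)^4\beta_{n-4}(M)$, so a fixed positive fraction of the generators of $\Omega^nM$ split off as copies of $k$.

Besides its Theorem 4.1, we use two results of [DKT]:

- For a local ring that is not a field, whether its defining ideal is Burch does not depend on the regular presentation (Corollary 2.6, following Choi).
- Gorenstein Burch rings are hypersurfaces (Proposition 5.1).

## 2. Preliminaries

Complexes are indexed homologically, and $D=D(R)$ is the derived category. We suppress signs arising from shifts and use one letter for a morphism and its shifts.

The surjection $F_b\to\Omega^bk$ defines the map $\kappa_b$ in an exact triangle
$$\Omega^bk[b-1]\xrightarrow{\iota}F_{\le b-1}\to k\xrightarrow{\kappa_b}\Omega^bk[b].\tag{2.1}$$
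Thus $\kappa_b$ is invertible in $D_{\rm sg}(R)$.

For $f:\Omega^ak\to Y$ put $\langle f\rangle=f\kappa_a\in\operatorname{Ext}^a(k,Y)$. Every class has this form. The map $\operatorname{Tor}_a(k,k)\to Y\otimes k$ induced by $\langle f\rangle$ is $f\otimes k$. A chain map $\alpha:F\to F[a-b]$ induces $f_\alpha:\Omega^ak\to\Omega^bk$ with $\langle f_\alpha\rangle=\kappa_b\alpha$.

We use Rees's change-of-rings isomorphisms for Ext freely. We also use that any $t$ classes in $\mathfrak m/\mathfrak m^2$ have representatives forming a regular sequence. This follows inductively from the coset form of prime avoidance [K, Theorem 124], since a nonmaximal prime does not contain $\mathfrak m^2$. Likewise, if $R=S/I$, any $t$ classes in $\mathfrak n/\mathfrak n^2$ have $R$-regular representatives.

The following standard formula underlies the work of Lescot, Martsinkovsky and Avramov–Veliche on Bass series and stable cohomology.

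**Lemma 1.** *For a module $Y$ and a bounded complex $P$ of finite free modules there is an isomorphism, natural in both,*
$$\operatorname{Hom}_D(k,(Y\otimes P)[j])\cong\bigoplus_i\operatorname{Ext}^{i+j}(k,Y)\otimes_kH_i(k\otimes P).$$

*Proof.* If $E$ is an injective resolution of $Y$, then $E\otimes P$ is one of $Y\otimes P$. Moreover $\operatorname{Hom}(k,E\otimes P)=\operatorname{Hom}(k,E)\otimes_k(k\otimes P)$. Take homology. ∎

**Lemma 2.** *If a nonzero $\gamma\in\operatorname{Ext}^a(k,k)$ factors through $Y[a]$ for a complex $Y$, then $k\mid Y\otimes F_{\le a}$ in $D$.*

*Proof.* Put $P=F_{\le a}$. The augmentation identifies $H_i(k\otimes P)$ with $\operatorname{Tor}_i(k,k)$ for $i\le a$. So $H_a(\gamma\otimes P)$ is the map $\operatorname{Tor}_a(k,k)\to k$ induced by $\gamma$, which is nonzero.

As $k\otimes P$ is a sum of shifts of $k$, some composite
$$k[a]\to k\otimes P\xrightarrow{\gamma\otimes P}k[a]\otimes P\to k[a]$$
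is an isomorphism. It factors through $Y[a]\otimes P$. ∎

Applying this to a nonzero composite $\Omega^ak\to Y\to k$ recovers a theorem of Martsinkovsky:
$$\text{no nonzero summand of }\Omega^ak\text{ has finite projective dimension.}\tag{2.2}$$

## 3. Proof of Theorem A

### Step 1. Symbols and completion

Put $P=F_{\le t+1}$. The symbol of $f$ is the image of $\langle f\rangle$ under
$$\operatorname{Ext}^t(k,\Omega^{t+2}k)\to\operatorname{Hom}_D(k[1],P)\to\operatorname{Ext}^t(k,F_{t+1}).$$
The first map is bijective by (2.1), since negative Ext groups vanish. The second is bijective by Lemma 1, since $\operatorname{Ext}^i(k,R)=0$ for $i<t$. So every tensor is a symbol, and the symbol determines $\langle f\rangle$ and $f\otimes k$.

Whether $f$ splits depends only on $f\otimes k$. Indeed, if $gf=1$ and $f'\otimes k=f\otimes k$, then $gf'$ is surjective by Nakayama's lemma, hence bijective. Also, $f$ splits exactly when its completion does. We may therefore assume that $R=S/I$ is complete.

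### Step 2. Equivalence of (1), (3) and (4)

Put $V=\mathfrak n/\mathfrak n^2$ and $H=I/\mathfrak nI$. The sequence $0\to H\to S/\mathfrak nI\to R\to0$ has connecting map
$$\omega:\operatorname{Ext}_S^t(k,R)\to\operatorname{Ext}^{t+1}_S(k,H)=\operatorname{Hom}_k(\wedge^{t+1}V,H).$$
Condition (3) says $\omega\ne0$. So does (4), because the elements of $\operatorname{Ext}^1_S(R,k)$ are the pushouts of this sequence along the functionals $H\to k$.

Let $x_1,\dots,x_t\in\mathfrak n$ be $R$-regular and put $J=I+(\mathbf x)$. We claim that
$$\frac{\mathfrak n(J:\mathfrak n)}{\mathfrak nJ}\cong\operatorname{span}\{\omega(\sigma)(v\wedge\bar x_1\wedge\dots\wedge\bar x_t):\sigma\in\operatorname{Ext}^t_S(k,R),\ v\in V\}.\tag{3.1}$$
Since the $\bar x_i\in V$ can be prescribed arbitrarily, (3.1) shows that $R$ is Burch exactly when $\omega\neq0$. It also shows that whether $R/(\mathbf x)$ is Burch depends only on the linear parts of the $x_i$.

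To prove the claim, let $(\wedge E,d)$ be the Koszul resolution of $k$ over $S$. Choose $\xi_i\in E$ with $d\xi_i=x_i$, and put $\xi=\xi_1\wedge\dots\wedge\xi_t$. A class $\sigma$ is represented by a map $\phi:\wedge^tE\to S$ such that $\phi d$ has values in $I$. Then $\omega(\sigma)$ is $\phi d$ modulo $\mathfrak nI$. We need three facts.

*(a) The map $\sigma\mapsto\phi(\xi)+J$ is a bijection onto $\operatorname{Soc}(S/J)$.*

This map is induced by the chain map $K(\mathbf x;S)\to\wedge E$ given by the $\xi_i$. For modules $L$ killed by $\mathbf x$, including the Koszul homology of $\mathbf x$, we have $\operatorname{Ext}_S^{<t}(L,R)=0$. Hence
$$S/J=H^t\operatorname{Hom}(K(\mathbf x;S),R)=\operatorname{Ext}^t_S(S/(\mathbf x),R),$$
and $\operatorname{Ext}_S^t(-,R)$ is left exact on $S/(\mathbf x)$-modules. Apply this functor to the presentation $E/\mathbf xE\to S/(\mathbf x)\to k\to0$.

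*(b) The map $\phi$ has values in $\mathfrak n$.*

Any $t$ basis vectors of $E$ can be changed modulo $\mathfrak nE$ so that their images under $d$ form an $R$-regular sequence $\mathbf x'$. By (a), the value of $\phi$ on their product lies in the socle of $R/(\mathbf x')$. This ring is not a field, because $R$ is not regular. So the value is a nonunit.

*(c) The map $H\to J/\mathfrak nJ$ is injective.*

Every relation on $\mathbf x$ over $R$ is a combination of Koszul relations, so $I\cap(\mathbf x)=\mathbf xI$. Hence $I\cap\mathfrak nJ=\mathfrak nI$.

For $\eta\in E$, the Leibniz rule and (b) give
$$\phi d(\eta\wedge\xi)\equiv(d\eta)\,\phi(\xi)\pmod{\mathfrak nJ}.$$
By (a), the right sides span $\mathfrak n(J:\mathfrak n)/\mathfrak nJ$. Together with (c), this proves (3.1).

### Step 3. Constructing the maps in (2)

Fix a maximal regular sequence $\mathbf x$ and put $\bar R=R/(\mathbf x)$. Let $\bar P=(\bar F_1\to\bar R)$ be the minimal presentation of $k$ over $\bar R$. Its kernel is $Z=\Omega^2_{\bar R}k$.

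In $D$, the complex $\bar P$ is isomorphic to a complex of finite free modules in degrees $0,\dots,t+1$. So $\operatorname{Hom}_D(\bar P,\Omega^{t+2}k[t+2])=0$, and $\bar P\to k$ lifts to $P$. We obtain a morphism of triangles
$$\begin{array}{ccccccc}
Z[1]&\to&\bar P&\to&k&\xrightarrow{\bar\kappa}&Z[2]\\
\downarrow{\scriptstyle h}&&\downarrow&&\|&&\downarrow{\scriptstyle h}\\
\Omega^{t+2}k[t+1]&\to&P&\to&k&\xrightarrow{\kappa_{t+2}}&\Omega^{t+2}k[t+2].
\end{array}$$

Take $s\in\operatorname{Soc}\bar R$ and $\eta\in\bar F_1$, and let $y\in\mathfrak m$ lift the image of $\eta$ in $\bar R$. Define $u:k\to Z$ by $u(1)=s\eta$, and choose $f$ with $\langle f\rangle=hu$. We claim that the symbol of $f$ is
$$\sigma_s\otimes\bar y\,\bar x_1\cdots\bar x_t.\tag{3.2}$$
Here $\sigma_s$ is the composite $k\xrightarrow{s}\bar R\simeq K(\mathbf x;R)\to R[t]$.

Indeed, $k[1]\xrightarrow{u}Z[1]\to\bar P$ factors as
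$$k[1]\xrightarrow{s}(\bar R\xrightarrow{y}\bar R)\xrightarrow{(\eta,1)}\bar P.$$
The middle complex is quasi-isomorphic to $\Gamma=K(y,\mathbf x;R)$. The resulting chain map $\Gamma\to P$ lifts the augmentation. It therefore sends the top generator of $\Gamma$, modulo $\mathfrak m$, to $\bar y\bar x_1\cdots\bar x_t$. Projecting $\Gamma$ and $P$ onto their terms of degree $t+1$ gives (3.2).

The map $s\mapsto\sigma_s$ is Rees's isomorphism $\operatorname{Soc}\bar R\cong\operatorname{Ext}^t_R(k,R)$. Varying $\mathbf x$, $s$ and $\eta$ therefore produces every tensor $\sigma\otimes v_0\cdots v_t$.

### Step 4. (2) implies (1)

By Steps 1 and 3, we may assume that the split embedding $f$ satisfies $\langle f\rangle=hu$. Its symbol is nonzero, so $\bar x_1\cdots\bar x_t\ne0$. Hence the map $\operatorname{Tor}_t^R(\bar R,k)\to\operatorname{Tor}^R_t(k,k)$ is nonzero.

Since $f\otimes k$ is injective, so is $\operatorname{Tor}_t^R(u,k)$. The composite $\bar R\to k\xrightarrow{u}Z$ is therefore nonzero on $\operatorname{Tor}_t^R(-,k)$. So it does not lie in $\mathfrak m\operatorname{Hom}(\bar R,Z)$, which means $s\eta\notin\mathfrak mZ$.

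Thus $k\mid Z$, and $\bar R$ is Burch by [DKT, Theorem 4.1].

### Step 5. (1) implies (2)

Choose $\mathbf x$ with $k\mid Z$. The elements $s\eta$ span $\operatorname{Soc}Z$, so one of the maps $u$ has a retraction $r$. Let $f$ be as in Step 3.

The class $r\bar\kappa\in\operatorname{Ext}_R^2(k,k)$ induces $g:\Omega^{t+2}k\to\Omega^tk$ with
$$gh\bar\kappa=g\kappa_{t+2}=\kappa_tr\bar\kappa.$$
In $D_{\rm sg}(R)$ both $\bar\kappa$ and $\kappa_t$ are invertible. There we get $gf\kappa_t=ghu=\kappa_t$, so $gf=1$. The cone of $gf$ is thus perfect, and $gf$ acts bijectively on $\operatorname{Tor}_i(\Omega^tk,k)$ for $i\gg0$.

As $R$ is complete, the finite commutative algebra $R[gf]$ is a product of local rings. This gives a $gf$-stable decomposition $\Omega^tk=X'\oplus X''$, where $gf$ is invertible on $X'$ and a power of $gf|_{X''}$ lies in $\mathfrak m\operatorname{End}(X'')$.

It follows that $\operatorname{Tor}_i(X'',k)=0$ for $i\gg0$, so $X''=0$ by (2.2). Hence $f$ splits, and its symbol is (3.2). ∎

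## 4. Proof of Theorem B

Let $e_i$ be the elementary symmetric polynomials in $S_0=k[[x_1,\dots,x_5]]$. Put
$$Q=S_0/(e_2,e_3,e_4,e_5),\qquad T_{ij}=Q/(x_i,x_j)\cong k[[a,b,c]]/(ab+bc+ca,\ abc).$$
These are one-dimensional complete intersections on which $e_1$ is regular. None is a hypersurface, so none is Burch.

Let $U=Q\oplus\bigoplus_{i<j}T_{ij}$. Let $\varepsilon:U\to k$ be zero on $Q$ and the residue map on every $T_{ij}$. Define
$$N=\ker\varepsilon,\qquad R=Q\ltimes N.$$
The element $e_1$ is regular on $N$. So the trivial extension $R$ is complete, non-regular and Cohen–Macaulay of dimension one.

### Step 1. $R$ is not Burch

Map $S=S_0[[y_1,\dots,y_m]]$ onto $R$ by sending the $y_l$ to generators of $N$. The $y_l$ act as zero on $Q$, $U$ and $N$. Call an $S$-module $Y$ *null* if every composite $k[-1]\to Y\to k[1]$ in $D(S)$ is zero. By Theorem A(4), $Q$ and the $T_{ij}$ are null. Hence so is $U$.

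Any two variables $z,z'$ of $S$ both annihilate some $T_{ij}$, so $S/(z,z')\to k$ factors through $\varepsilon$. Thus the image of $\operatorname{Tor}_2^S(\varepsilon,k)$ contains every $z\wedge z'$, and this map is surjective.

Dually, $\operatorname{Ext}^2_S(\varepsilon,k)$ is injective. Therefore $\operatorname{Ext}^1_S(U,k)\to\operatorname{Ext}^1_S(N,k)$ is surjective, and $N$ is null.

Since $Q\mid N$, the module $N/e_1N$ is faithful over $Q/e_1Q$. Hence $\operatorname{Soc}(R/e_1R)=\operatorname{Soc}(N/e_1N)$. By Rees's isomorphism, $\operatorname{Ext}^1_S(k,N)\to\operatorname{Ext}^1_S(k,R)$ is surjective. So $R$ is null, and it is not Burch by Theorem A(4).

### Step 2. A nonzero map on Tor

Choose $u\in U$ with $\varepsilon(u)=1$, and define $\mu:\mathfrak m_Q\to N$ by $\mu(q)=qu$. We claim $\operatorname{Tor}_1^Q(\mu,k)\ne0$.

This map identifies with the connecting map $\operatorname{Tor}_2^Q(k,k)\to\operatorname{Tor}_1^Q(N,k)$. So we must show that $\operatorname{Tor}_2^Q(\varepsilon,k)$ is not surjective. Its image in $\Omega_Q^2k\otimes k$ is spanned by the relations on $x_1,\dots,x_5$ having at most two nonzero coordinates.

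Put $J=(e_2,\dots,e_5)\subset S_0$. Lifting a relation $(a_l)$ to $S_0$ and forming $\sum a_lx_l$ defines a surjection $\Omega^2_Qk\otimes k\to J\otimes k$.

A relation on $x_i,x_j$ alone gives an element $\sum c_le_l\in(x_i,x_j)$. Setting $x_i=x_j=0$ and comparing quadratic terms shows that $c_2$ is a nonunit. So all these relations map into the span of $e_3,e_4,e_5$, a proper subspace of $J\otimes k$. This proves the claim.

### Step 3. $\mathfrak m\mid\Omega^3_Rk$

Define an $R$-linear endomorphism of $\mathfrak m=\mathfrak m_Q\oplus N$ by $\theta(q,n)=(0,qu)$. Then $\theta^2=0$.

By Step 2 and duality, there is an extension $0\to k\to L\to N\to0$ of $Q$-modules such that $\mu$ does not lift to $L$. The maximal ideal $\mathfrak m'=\mathfrak m_Q\oplus L$ of $Q\ltimes L$ is killed by the ideal $k\subset L$. It is therefore an extension of $\mathfrak m$ by $k$ as an $R$-module.

A lift of $\theta$ to $\mathfrak m'$ would give a lift of $\mu$, by restricting to $\mathfrak m_Q$ and projecting to $L$. Hence $\operatorname{Ext}^1_R(\theta,k)\ne0$. Dually, $\theta$ acts nontrivially on
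$$\operatorname{Tor}_1^R(\mathfrak m,k)=H_1(\mathfrak m\otimes F)=\Omega^2k/\mathfrak m\Omega^2k,$$
where the action is coordinatewise on $\Omega^2k\subseteq\mathfrak mF_1$.

Choose $z\in\Omega^2k$ with $\theta z\notin\mathfrak m\Omega^2k$. Since $\theta^2=0$, the elements $z,\theta z$ are independent modulo $\mathfrak m\Omega^2k$. They are thus the images of two members $g_1,g_2$ of a basis of $F_2$. Define
$$f:\mathfrak m\to F_2,\qquad f(x)=xg_2-\theta(x)g_1.$$
We have $x\theta(x')=\theta(xx')=\theta(x)x'$ for all $x,x'\in\mathfrak m$. Therefore $\partial f(x)=x\,\theta z-\theta(x)z=0$, and $f$ lands in $\Omega^3k$. The $g_2$-coordinate maps $\Omega^3k\subseteq\mathfrak mF_2$ into $\mathfrak m$ and is a retraction of $f$.

### Step 4. Higher dimension

Put $R'=R[[z_1,\dots,z_{t-1}]]$ and $S'=S[[\mathbf z]]$, with maximal ideal $\mathfrak n'$. Write $R=S/I$.

Rees's isomorphism gives $\operatorname{Ext}^t_{S'}(k,Y[[\mathbf z]])\cong\operatorname{Ext}^1_S(k,Y)$, naturally in $Y$. By Step 1 and Theorem A(3), the map $(S/\mathfrak nI)[[\mathbf z]]\to R'$ is therefore surjective on $\operatorname{Ext}_{S'}^t(k,-)$. It factors through $S'/\mathfrak n'IS'$, so $R'$ is not Burch.

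For the splitting we argue as in [DKT, Proposition 5.9]. If $z$ is a regular nonunit of a local ring $A$, the horseshoe lemma shows that $\Omega_A\Omega^n_{A/(z)}k$ and $\Omega_A^{n+1}k$ agree up to free summands. Iterating from Step 3 gives $\Omega^t_{R'}k\mid\Omega_{R'}^{t+2}k\oplus(\text{free})$. Krull–Schmidt and (2.2) remove the free module. ∎

## 5. Proof of Theorem C

The key point is that, apart from the maps $f_\alpha$, maps between syzygies of $k$ factor through a complex built from *any* module of infinite projective dimension.

**Proposition 3.** *Let $f:\Omega^ak\to\Omega^bk$ with $b\ge1$. Let $\operatorname{pd}M=\infty$, $n\ge a+2$ and $N=\Omega^nM$. There is $\alpha\in\operatorname{Ext}^{a-b}(k,k)$ such that $\langle f-f_\alpha\rangle$ factors through $(N\otimes F_{\le b-1})[a-b+1]$.*

*Proof.* Let $G$ be the minimal free resolution of $M$. The inclusion $N\subseteq G_{n-1}$ induces the composite
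$$\operatorname{Ext}^i(k,N)\to\operatorname{Hom}_D(k,G_{\le n-1}[i-n+1])\to\operatorname{Ext}^i(k,G_{n-1}).$$
For $i\le a$ the first map is surjective, because $\operatorname{Ext}^{i-n+1}(k,M)=0$. The second is surjective by Lemma 1 and the minimality of $G$.

Since $G_{n-1}\ne0$, a coordinate projection gives a map $\rho:N\to R$. It satisfies $\rho(N)\subseteq\mathfrak m$, and $\operatorname{Ext}^i(k,\rho)$ is surjective for $i\le a$.

Put $P=F_{\le b-1}$ and $j=a-b+1$. By Lemma 1, the map
$$\operatorname{Hom}_D(k,(N\otimes P)[j])\to\operatorname{Hom}_D(k,P[j])$$
is surjective, since only Ext groups of degree at most $j+b-1=a$ occur. So $\iota\langle f\rangle=(\rho\otimes P)v$ for some $v$.

As $\rho(N)\subseteq\mathfrak m$, the composite $N\otimes P\to P\to k$ is zero. By (2.1), $\rho\otimes P=\iota v'$ for some $v':N\otimes P\to\Omega^bk[b-1]$. Then $\iota(\langle f\rangle-v'v)=0$. Using (2.1) again gives $\langle f\rangle-v'v=\kappa_b\alpha$ for some $\alpha$. ∎

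**(1) implies (3).** Let $f$ be exotic, and take $N$ and $\alpha$ as in Proposition 3. Since $(f-f_\alpha)\otimes k\ne0$, there is $\pi:\Omega^bk\to k$ with $\pi(f-f_\alpha)\ne0$. Its class in $\operatorname{Ext}^a(k,k)$ is nonzero and factors through $(N\otimes F_{\le b-1})[a-b+1]$. Lemma 2 gives
$$k\mid N\otimes C,\qquad C=(F_{\le b-1}\otimes F_{\le a})[1-b].\tag{5.1}$$

**(3) implies (2).** Put $C^*=\operatorname{Hom}(C,R)$. Then $C^*\otimes k$ is a finite sum of shifts $k[p]$, say with $|p|\le d$. Take $n>\max(d,n_0)$ and $N=\Omega^nk$.

The splitting $k\to C\otimes N\to k$ has adjoints $u:C^*\otimes k\to N$ and $v:N\to C^*\otimes k$. The identity of $k$ factors through $C\otimes vu$, so $vu\ne0$. Hence some composite $k[-i]\to N\to k[j]$ is nonzero, with $0\le i\le d$ and $j\ge0$.

Represent its two factors by $g:\Omega^ik\to N$ and $\pi:\Omega^jN\to k$. The composite is the class of $\pi\circ\Omega^jg$. So $\Omega^jg:\Omega^{i+j}k\to\Omega^{n+j}k$ is nonzero modulo $\mathfrak m$, and $i+j<n+j$.

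**(2) implies (1)** is immediate.

**The numerical statements.** Let $\operatorname{pd}M=\infty$ and $N=\Omega^{a+2}M$. In both cases of the theorem, $\kappa_a$ factors through $N\otimes C$, for a complex $C$ of finite free modules in degrees $a-w+1,\dots,a$:

- For $w=a+b$, use (5.1).
- For $w=b$, apply Proposition 3 to each component of the split embedding and compose with the retraction. Here $\alpha=0$ because $a<b$.

Every nonzero object of $D_{\rm sg}(R)$ is a shift of such an $M$, hence of $N$. The complex $N\otimes C$ is built from $N$ with $w-1$ extensions, and $\kappa_a$ is invertible in $D_{\rm sg}(R)$. Thus $\operatorname{dx}R\le w-1$.

Now suppose $\operatorname{Tor}_j(M,L)=0$ for $l\le j\le l+w-1$, with $l\ge a+3$. Put $i=l-2>a$. Then $\operatorname{Tor}_q(N,L)=0$ for $i-a\le q\le i-a+w-1$, so $H_i((N\otimes C)\otimes^{\mathbf L}L)=0$. The isomorphism $\operatorname{Tor}_i(k,L)\to\operatorname{Tor}_{i-a}(\Omega^ak,L)$ induced by $\kappa_a$ factors through this group. Hence $\operatorname{pd}L<i$. ∎

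### Consequences

**Burch rings.** Taking $(a,b)=(t,t+2)$, it suffices that $t+2$ consecutive Tor modules vanish in degrees at least $t+3$. The corresponding threshold in [DKT, Corollary 7.13] is $\max(t+3,2t+1)$.

**Golod rings.** For a Golod ring of embedding dimension $e$, [CDEKPU] proves
$$\Omega^{e+1}k\cong\bigoplus_{j=0}^{e-1}(\Omega^jk)^{\oplus h_{e-j}},$$
where $h_i$ is the dimension of the $i$th Koszul homology of $R$. Since $h_1>0$, Theorem C gives $\operatorname{dx}R\le e$. Cohen–Macaulay non-complete-intersections of codimension two are Golod by Scheja's theorem. For them this improves $6t+5$ to $t+2$.

**Classification.** Takahashi [T1] proves the following. Suppose that, for every prime $\mathfrak p$, each nonzero thick subcategory of $D_{\rm sg}(R_\mathfrak p)$ contains the residue field. Then the thick subcategories of $D_{\rm sg}(R)$ correspond bijectively to the specialization-closed subsets of $\operatorname{Sing}R$. By Theorem C, this applies whenever every singular localization of $R$ has an exotic map.

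### A new family

**Proposition 4.** *Let $Q$ be any local ring, let $j\ge1$, and suppose $N=\Omega^j_Qk\neq0$. Then $R=Q\ltimes N$ has an exotic map $\Omega^j_Rk\to\Omega_R^1k$. Hence $\operatorname{dx}R\le j$.*

*Proof.* View $\kappa_j^Q:k\to N[j]$ over $R$ and compose with $N\subseteq\mathfrak m$. Write the resulting class as $\langle f\rangle$. Choose $\pi:\mathfrak m\to k$ vanishing on $\mathfrak m_Q$ but not on $N$.

If $f$ were not exotic, then $\langle\pi f\rangle=\langle\pi\rangle\alpha$ for some $\alpha$. Restrict along $Q\to R$. The class $\langle\pi\rangle$ becomes zero, whereas $\langle\pi f\rangle$ becomes the nonzero class of $\pi|_N$. This is a contradiction. ∎

For example, take $Q=k[x,y]/(x^2,y^2)$ and $N=\Omega_Q^2k\subset Q^2$, with the induced grading. Then $R$ is a standard graded quadratic algebra with Hilbert function $(1,5,3)$. No nonzero linear form is killed by both $x$ and $y$. Since $\Omega^2_Rk$ is generated by vectors of linear forms, $k\nmid\Omega^2_Rk$.

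Every degree-zero endomorphism $\phi$ of $\mathfrak m$ is scalar. Indeed, $Q$ is self-injective, so $\phi|_{\mathfrak m_Q}:\mathfrak m_Q\to Q\oplus Q^2$ is multiplication by a constant vector $(c,c_1,c_2)$. Landing in $Q\oplus N$ forces $c_1=c_2=0$. Then $\phi-c$ kills $\mathfrak m_Q$, so its image is killed by $\mathfrak m_Q$. Thus $\phi=c$.

It follows that $\mathfrak m$ is indecomposable. A map $\mathfrak m\to\Omega^2_Rk$ that is nonzero modulo $\mathfrak m$ would have degree-zero part given by a nonzero constant vector, producing a linear socle element. So $\mathfrak m$ is not a summand of a sum of copies of $\Omega^2_Rk$.

Finally, the Koszul homology algebra of $Q$ has a nonzero product in positive degrees and is a retract of that of $R$. So $R$ is not Golod, not Burch, not a fibre product, and satisfies neither condition of [T2]. Nevertheless $\operatorname{dx}R\le2$.

## 6. Proof of Theorem D

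The number of summands $k$ of a module $Y$ is the dimension of the image of $\operatorname{Soc}Y$ in $Y/\mathfrak mY$. We may therefore complete and write $R=S/I$, with $S$ regular and $I\subseteq\mathfrak n^2$. Put $H=I/\mathfrak nI$.

The *Burch index* is $\dim_k\mathfrak n/(\mathfrak nI:(I:\mathfrak n))$. It equals the dimension of the span of the linear forms $x\mapsto\lambda(sx)$ on $\mathfrak n/\mathfrak n^2$, for $s\in(I:\mathfrak n)$ and $\lambda\in H^*$. By hypothesis two such forms are independent. So there are $s,s'\in(I:\mathfrak n)\subseteq\mathfrak n$ and $x,y\in\mathfrak n$ with
$$\tau=s'y\otimes sx-s'x\otimes sy\ne0\quad\text{in }H\otimes_kH.$$

Lift the minimal resolution of $M$ to free $S$-modules $G_i$ and maps $d$ with entries in $\mathfrak n$. Put $T_i=G_i\otimes k$. Since $d^2G_{i+2}\subseteq IG_i$, the map $d^2$ induces the Eisenbud operator
$$\chi:T_{i+2}\to H\otimes T_i.$$
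Detecting summands through $d^2$ goes back to Kustin–Vraciu (see [DKT, Section 3]). The use of a Koszul relation between two Burch elements is an idea I recall from [DE, DM].

Let $i\ge1$ and $g\in G_i$. Successively choose $u\in G_{i+1}$, $v,v'\in G_{i+2}$, $p\in G_{i+3}$ and $q\in G_{i+4}$ such that, modulo $I$,
$$du\equiv sg,\quad dv\equiv xu,\quad dv'\equiv yu,\quad dp\equiv yv-xv',\quad dq\equiv s'p.$$
This is possible because each right side is a cycle modulo $I$ of positive degree.

Applying $d$, or multiplying by an element of $\mathfrak n$, turns a congruence modulo $I$ into one modulo $\mathfrak nI$. Hence, modulo $\mathfrak nI$,
$$d^2v\equiv sx\,g,\qquad d^2v'\equiv sy\,g,\qquad d^2q\equiv s'y\,v-s'x\,v'.$$
Therefore
$$(1\otimes\chi)\chi(\bar q)=\tau\otimes\bar g.$$

The image of $q$ in $\Omega^{i+4}M$ is the socle element $s'p$, and its class in $\Omega^{i+4}M\otimes k=T_{i+4}$ is $\bar q$. So $(1\otimes\chi)\chi$ maps the image of the socle onto a space containing $\tau\otimes T_i$. That image therefore has dimension at least $\beta_i(M)$. Take $i=n-4$. ∎

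## References

Numbering for [DKT] follows the supplied version.

- **[CDEKPU]** D. T. Cuong, H. Dao, D. Eisenbud, T. Kobayashi, C. Polini, B. Ulrich, *Syzygies of the residue field over Golod rings*, arXiv, 2024.
- **[CK]** D. T. Cuong, T. Kobayashi, *On direct summands of syzygies of the residue field of a local ring*, preprint.
- **[DE]** H. Dao, D. Eisenbud, *Burch index, summands of syzygies and linearity in resolutions*, Bull. Iranian Math. Soc. 49 (2023).
- **[DKT]** H. Dao, T. Kobayashi, R. Takahashi, *Burch ideals and Burch rings*, Algebra & Number Theory 14 (2020).
- **[DM]** M. DeBellevue, C. Miller, *$k$ summands of syzygies over rings of positive Burch index via canonical resolutions*, arXiv.
- **[K]** I. Kaplansky, *Commutative Rings*, revised edition, 1974.
- **[KT]** T. Kobayashi, R. Takahashi, *On the ubiquity of uniformly dominant local rings*, preprint.
- **[T1]** R. Takahashi, *Dominant local rings and subcategory classification*, Int. Math. Res. Not. (2023).
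- **[T2]** R. Takahashi, *Uniformly dominant local rings and Orlov spectra of singularity categories*, arXiv, 2024.
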